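# Regge factorization of the deeply virtual Compton scattering amplitude at next-to-next-to-leading order and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the evolution mode which dominates the unpolarized singlet amplitude of deeply virtual Compton scattering (DVCS) at small skewedness, $\zeta$, is fixed by the structure function $F_1$. In QCD with a running coupling, the two are related by a closed-form operator that is exact for the leading and next-to-leading small-$\zeta$ logarithms, to all orders in $\alpha_s$. We compute the first two coefficients of the remainder analytically. This determines every term through next-to-next-to-leading order (NNLO), evolution included, that survives as the Regge intercept tends to one. The unknown three-loop singlet evolution kernel is not needed.

## I. Introduction

The process $\gamma^*(q)+p(P)\to\gamma(q')+p(P')$ probes the generalized parton distributions (GPDs) of the proton. Freund and McDermott [1] evaluated its amplitudes at next-to-leading order (NLO) for two input models. They found a large negative gluon contribution. They also found that the unpolarized amplitudes follow a single power $\zeta^{-1-\omega}$, with $\omega$ between about 0.1 and 0.3, and likened this to Regge factorization. The observation was numerical, and the coefficient of the power was computed model by model.

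Much has been learned since. At leading order (LO), evolution drives the ratio of DVCS to deep inelastic scattering (DIS) towards the value of Shuvaev et al. [2,3]. If the $\beta$ function is set to zero, conformal symmetry relates the two processes to all orders [4]. This gave NNLO predictions in a conformal scheme, with an unknown mixing proportional to $\beta$ left out [5]. The leading high-energy logarithms were studied in [6], and the shockwave formalism has recently been applied to GPDs [7].

In the $\overline{\rm MS}$ scheme the coefficient functions are known at two loops [8–10], and in the non-singlet case at three loops [11]. The three-loop evolution kernel is known for the non-singlet [12], but for the singlet only at a few low integer spins [13]. This has prevented a complete NNLO calculation of the amplitude that matters at small $\zeta$, where the two-loop coefficient functions alone change model predictions by up to a factor of two [9].

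Here we obtain that amplitude in the Regge limit. We follow the dominant mode as a function of both the coupling and the space-time dimension. Conformal symmetry fixes it along one curve in this plane, an idea taken from [8]. Leading-logarithmic factorization, used in $d$ dimensions as in [14], and the two-loop coefficient functions then supply what is needed to return to four dimensions.

Section II gives the definitions and the published results we use. Section III states the result and derives it. Section IV discusses its size and limits, and Section V concludes. The one- and two-loop expressions are collected in the Appendix.

## II. Factorization theorem and definitions

We work at leading twist and $t=0$, with $n_f$ massless flavours, in the $\overline{\rm MS}$ scheme at $\mu=Q$. The mean squared quark charge is omitted. All statements hold order by order in perturbation theory. In $d=4-2\epsilon$ dimensions,

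$$
a=\frac{\alpha_s}{4\pi},\qquad D=\frac{d}{d\ln Q^2},\qquad Da=-(\epsilon+b)\,a,\qquad b=\beta_0a+\beta_1a^2+\dots,
$$

with $\beta_0=\frac{11}{3}C_A-\frac23n_f$. We write $\bar u=1-u$, and $\zeta_2,\zeta_3$ are values of the Riemann zeta function.

Let $\xi=\zeta/(2-\zeta)$, $\eta=2\xi$ and $N=1+\omega$. Let ${\cal T}$ be the sum of the unpolarized quark singlet and gluon amplitudes, and define

$$
{\cal A}=\frac1\pi\int d\eta\,\eta^{N-1}\,{\rm Im}\,{\cal T},\qquad F=\int_0^1dx\,x^{N-1}\,2F_1^{S}(x).
$$

The dispersion relation, which holds to all orders [15], gives for $1<{\rm Re}\,N<2$

$$
{\cal T}=\pi\int\frac{dN}{2\pi i}\,\eta^{-N}\Big[i+\tan\frac{\pi\omega}{2}\Big]{\cal A}(N,Q^2)+\text{a $\zeta$-independent term}. \tag{1}
$$

The imaginary part involves only the DGLAP region, $w=(x-\xi)/2\xi\ge0$, which is closed under evolution. At fixed $w$ we take moments of the GPDs,

$$
f^q(w)=\int d\eta\,\eta^{N-1}H^S,\qquad f^g(w)=\int d\eta\,\eta^{N-2}H^g .
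$$

At large $w$ these behave as $\Sigma\,w^{-N}$ and $g\,w^{-\omega}$, where $\Sigma$ and $g$ are the forward moments.

Let $\langle\cdot\rangle_\nu$ denote the average over $0<u<1$ with the normalized double-distribution profile $\pi_\nu\propto(u\bar u)^\nu$. The conformal partial waves are

$$
e_q=\big(\langle(w+u)^{-N}\rangle_N,\,0\big),\qquad e_g=\big(0,\,\langle(w+u)^{-\omega}\rangle_N\big).
$$

The LO kernel acts on them by the forward anomalous dimension matrix [2]. We decompose $f=\Sigma e_q+g\,e_g+f'$. The non-forward part $f'$ consists of the same waves at $N+2,N+4,\dots$.

We use three published results.

**(i) Collinear factorization** [16]. For $f=(f^q,f^g)$,

$$
Df=Pf,\qquad {\cal A}={\cal C}f,\qquad F={\cal F}f .
$$

The kernel $P=aP_0+a^2P_1+\dots$ does not depend on $\epsilon$. The functionals ${\cal C}$ and ${\cal F}$ are power series in $a$ and $\epsilon$, starting from $f^q(0)$ and $\Sigma$. Factorization also holds for two virtual photons, with $Q_1^2=(1+w)Q^2$ and $Q_2^2=wQ^2$. The Born term is then $f^q(w)$.

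**(ii) Conformal symmetry at $\epsilon=-b(a)$.** If $Pf=\gamma f$ at this point, then

$$
{\cal C}f=R(N,\gamma,\epsilon)\,{\cal F}f,\qquad 
R=\frac{\Gamma(1-\epsilon)\,\Gamma(2j)}{\Gamma(j)\,\Gamma(j+1-\epsilon)},\qquad j=N+1-\epsilon-\gamma. \tag{2}
$$

This is eq. (3.24) of [8] for one conformal operator, continued from even $N$ as usual. Its derivation uses only current conservation and conformal covariance. It therefore applies to the singlet operators, whose covariance was established in [17].

**(iii) High-energy factorization at leading logarithmic accuracy**, in $d$ dimensions [6,14]. Poles at $\omega=0$ come from $w\to\infty$, so they multiply only $\Sigma$ and $g$. At $n$ loops their order is at most $n$ in the kernel and $n-1$ in the coefficient functions. The poles of order $n$ map $f$ to a multiple of $(g+\Sigma\,C_F/C_A)\,e_g$. The leading poles of an amplitude are given by a lowest-order impact factor attached to the BFKL ladder.

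We abbreviate

$$
\lambda=\frac{4C_A}{\omega},\qquad p=P^{(0)}_{qg}(N=1)=\frac{4n_f}{3}.
$$

## III. The DVCS amplitude at NNLO and beyond

### A. The result

Let $\lambda_\pm(N)$ be the eigenvalues of the forward LO matrix. In four dimensions there is a solution $f_+$ which is $a^{-\lambda_+/\beta_0}$ times a power series in $a$. It is constructed below and contains no model input.

Subtract from any GPD the multiple of $f_+$ that removes the $+$ mode of its forward part. The rest evolves with $\lambda_-(N)$ and $\lambda_\pm(N+2),\lambda_\pm(N+4),\dots$. These are regular at $\omega=0$, whereas $\lambda_+=\lambda+O(1)$. The rest, and with it all dependence on the input profile, is therefore suppressed by

$$
\big[a(Q)/a(Q_0)\big]^{\vartheta},\qquad \beta_0\vartheta=\lambda_+(N)-\max\{\lambda_-(N),\lambda_+(N+2)\}. \tag{3}
$$

For $n_f=4$, $\vartheta$ is 6.2 at $\omega=0.2$ and 3.8 at $\omega=0.3$.

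For the dominant mode, with ${\cal A}_+={\cal C}f_+$ and $F_+={\cal F}f_+$, we shall show that

$$
\boxed{\;{\cal A}_+=\left[\frac{\Gamma(2N+2-2D)}{\Gamma(N+1-D)\,\Gamma(N+2-D)}+\rho\right]F_+\;} \tag{4}
$$

where $D$ acts on all the $Q^2$ dependence of $F_+$, including the coupling. **To all orders, $\rho$ equals $b(a)\,\omega$ times a power series in $\omega$ and $a/\omega$.** Its first terms are

$$
\boxed{\;\rho=b(a)\left[\frac{\omega\,\kappa_0}{4C_A}+a\,\kappa_1+O\!\left(\omega^2,\;a\omega,\;\frac{a^2}{\omega}\right)\right]\;} \tag{5}
$$

with

$$
\begin{aligned}
\kappa_0&=C_F\,(6\zeta_2-9)+C_A\Big(6\zeta_2-\frac{28}{3}\Big)\simeq2.77,\\
\kappa_1&=C_F\Big(18\zeta_3-13\zeta_2-\frac12\Big)+C_A\Big(\frac{652}{9}-45\zeta_2\Big)\simeq-5.06 .
\end{aligned} \tag{6}
$$

Thus $\rho$ contains no terms $(a/\omega)^n$ or $\omega(a/\omega)^n$. At relative orders $a$ and $a^2$, everything omitted from eq. (5) vanishes as $\omega\to0$.

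Since $N$ is only a parameter of the evolution, a pole of the input at $N=1+\omega_0$, $\omega_0>0$, remains a pole at every $Q^2$. Equation (1) then gives the single power seen in [1], and eq. (4) gives its residue. If the input has no singularity to the right of $N=1$, the integral is dominated by $\omega\sim(\ln1/\zeta)^{-1/2}$. The omitted NLO and NNLO terms then vanish as $\zeta\to0$.

### B. The dominant mode in $d$ dimensions

We look for a solution $f=E\,h(a,\epsilon)$, where $E$ is a scalar with $DE=\Lambda(a,\epsilon)E$ and $h$ has $g=1$. This requires

$$
\big[\Lambda-(\epsilon+b)\,a\partial_a-P\big]h=0. \tag{7}
$$

Insert $h=\sum a^n\epsilon^mh_{nm}$ and $\Lambda=\sum a^{n+1}\epsilon^m\Lambda_{nm}$, starting from $\Lambda_{00}=\lambda_+$ and its eigenvector $h_{00}$. Then

$$
(\lambda_+-n\beta_0-P_0)\,h_{nm}+\Lambda_{nm}h_{00}=(n+1)\,h_{n+1,m-1}+\dots, \tag{8}
$$

where the dots involve only coefficients with smaller $n+m$.

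By (iii), the pole of $P_0$ is $\lambda$ times a projector onto $e_g$. For small $\omega$, eq. (8) therefore fixes $\Lambda_{nm}$ and $h_{nm}$, whose $g$ component is zero. One proceeds in increasing $n+m$, and within each degree in increasing $m$.

At fixed $a/\omega$, all coefficients in eq. (7) are regular at $\omega=0$. Hence $\Lambda$ and the components of $h$ are power series in $\omega$, $a/\omega$ and $\epsilon$, and $h=e_g+O(\omega)$. From now on, orders in $\omega$ are counted at fixed $a/\omega$. Both ${\cal C}h$ and ${\cal F}h=p/\lambda+\dots$ are $O(\omega)$.

We define $\rho(a,\epsilon)$ by

$$
\delta\equiv{\cal C}f-R(N,D,\epsilon)\,{\cal F}f=\rho(a,\epsilon)\,{\cal F}f. \tag{9}
$$

The factor $E$ cancels once $D$ is replaced by $\Lambda-(\epsilon+b)a\partial_a$. So $\rho$ is also a power series in $\omega$, $a/\omega$ and $\epsilon$. This one series describes three situations.

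1. At $\epsilon=0$, the solution is $f_+$, and $\rho(a,0)$ is the quantity in eq. (4).

2. At $\epsilon=-b$, eq. (7) becomes $Ph=\Lambda h$, and $D$ reduces to multiplication by $\Lambda$. Equation (2) gives $\rho=0$. It follows that

$$
\rho(a,\epsilon)=(\epsilon+b)\,\sigma(a,\epsilon), \tag{10}
$$

with $\sigma$ a power series of the same kind.

3. At fixed $\epsilon\neq0$, we may expand in the bare coupling $\hat a$, measured in units of $Q^{2\epsilon}$, so that $D\hat a=-\epsilon\hat a$. With $E=1+O(\hat a)$, the solution starts from $v(\epsilon)=h(0,\epsilon)$. If $T_n$ and $T_n^F$ are the bare $n$-loop partonic amplitudes for DVCS and DIS, then

$$
{\cal F}f=\sum_n\hat a^nF_n,\quad F_n=T^F_nv,\qquad
\delta=\sum_n\hat a^n\delta_n,\quad\delta_n=\Delta_nv, \tag{11}
$$

where $\Delta_n=T_n-R_nT_n^F$ and $R_n=R(N,-n\epsilon,\epsilon)$.

We shall use the following observation twice. The leading poles of $E^{-1}$ are $(\lambda a/\epsilon)^n/n!$, and their order is unbounded. **If $c(\epsilon)$ is independent of $a$ and $cE^{-1}$ has no poles in $\epsilon$, then $c=0$.**

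### C. The two leading towers of logarithms

Take two photons with virtualities $Q_1^2$ and $Q_2^2$. By (iii), the leading pole of the bare $n$-loop amplitude is the overlap of their wave functions with a dipole cross section. On dimensional grounds this cross section is proportional to $(r^2)^{\nu}$, with $\nu=1+(n-1)\epsilon$.

Apart from a spin factor that depends only on the quark momentum fraction $z$, the transverse wave function is

$$
r^i\int_0^\infty d\tau\,\tau^{\epsilon-2}\exp\!\big(-r^2/4\tau-\tau z\bar zQ_{1,2}^2\big).
$$

Put $\tau_1=u\tau$ and $\tau_2=\bar u\tau$. The integral over $d^{2-2\epsilon}r$ gives $(\tau u\bar u)^{2-\epsilon+\nu}$. The integral over $\tau$ then leaves

$$
\int_0^1du\,(u\bar u)^{\nu}\,\big(uQ_1^2+\bar uQ_2^2\big)^{-1-n\epsilon}
$$

times a factor independent of $Q_1^2$ and $Q_2^2$. The ratio to the DIS amplitude is therefore

$$
R_n(w)=\big\langle(w+u)^{-1-n\epsilon}\big\rangle_{1+(n-1)\epsilon}. \tag{12}
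$$

At $w=0$ this beta integral equals $R_n$ at $N=1$.

Now form the difference (9) for general $w$, using eq. (12) with $-n\epsilon\to D$. At leading order in $\omega$ all its terms with $n\ge1$ vanish, so $\delta=\delta_0$ is independent of $a$. But $E^{-1}\delta$ has no poles in $\epsilon$, so $\delta_0$ vanishes too.

This has two consequences. First, $\rho=O(\omega)$, and hence $\sigma=O(\omega)$. Setting $\epsilon=0$ in eq. (10) proves the all-order statement below eq. (4).

Second, the quark component of $v$ is

$$
v^q(w)=F_0\,\langle(w+u)^{-1}\rangle_{1-\epsilon}+O(\omega^2). \tag{13}
$$

### D. The gluon profile

We also need $v^g$ through $O(\omega)$. Consider the bare gluon GPD of a Reggeized gluon with transverse momentum $k$. The amplitude for the operator $F^{+i}$ to emit a gluon with transverse momentum $l$ and polarization $j$ is the Lipatov vertex of [18]. With $l'=l-k$, it can be written as

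$$
A^{ij}=\psi^{ij}(l)-\psi^{ij}(l')+\frac{2k^il^j}{l^2},\qquad 
\psi^{ij}(l)=\frac{\delta^{ij}l^2-2l^il^j}{l^2+m^2}.
$$

Here $m^2=s(x\pm\xi)$ on the two sides of the cut, and $s$ is proportional to the minus momentum of the emitted gluon. Up to normalization, real emission contributes

$$
\int_{s_0}^\infty\frac{ds}{s}\int d^{2-2\epsilon}l\;\frac{A_1^{ij}A_2^{ij}}{4k^2},
$$

where $s_0$ separates the impact factor from the ladder. In the same units, the virtual graphs contribute the trajectory term of the BFKL kernel,

$$
\Omega\,\ln\frac1{s_0},\qquad \Omega=-\frac12\int d^{2-2\epsilon}l\,\frac{k^2}{l^2l'^2}.
$$

The virtual graphs, and the real terms containing $2k^il^j/l^2$, each depend on at most one of $x\pm\xi$. By boost invariance they do so only through $\ln[s_0(x\pm\xi)]$.

At $s=0$ the full real integrand is $1/l^2$, whose integral vanishes, while the $\psi\psi$ terms alone give $\Omega$. The other real terms thus give $-\Omega$ and cancel the virtual logarithms. All dependence on $x$ and $\xi$ lies in the $\psi\psi$ terms.

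Combine their two denominators with a Feynman parameter $u$. The masses then enter only through $s\eta(w+u)$, and the $s$ integral gives a constant plus $-\int du\,\Omega(u)\ln[s_0\eta(w+u)]$, where

$$
\Omega(u)=-\frac1{2k^2}\int d^{2-2\epsilon}l\;\frac{4(l\cdot l')^2-2(1+\epsilon)\,l^2l'^2}{(ul^2+\bar ul'^2)^2}.
$$

After the shift $l\to l+\bar uk$ this is a tadpole integral of squared mass $u\bar uk^2$. We find $\Omega(u)=\Omega\,\pi_g(u)$, with

$$
\pi_g=\frac{(1-\epsilon)^2\,\pi_{1-\epsilon}-\epsilon^2\,\pi_{-\epsilon}}{1-2\epsilon}. \tag{14}
$$

The same logarithm produces the $x$ dependence of the forward density. Attach the ladder to a smooth source of Reggeized gluons with forward moment $g_0$. The non-forward part of the bare gluon GPD is then

$$
-\omega\,(g_{\rm bare}-g_0)\int du\,(\pi_g-\pi_1)\ln(w+u),
$$

apart from the pole-free source term.

Alternatively, write the renormalized GPD as $g\,h$ plus a finite $O(\omega)$ remainder with no $e_g$ component. By (iii), the non-forward part of the remainder is not renormalized at this order. The bare non-forward part is thus $g_{\rm bare}v'$ plus finite terms, with $g_{\rm bare}=gE^{-1}$. Comparing the two forms and using the observation at the end of Sec. III B gives

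$$
v^g(w)=1-\omega\int_0^1du\,\pi_g(u)\ln(w+u)+O(\omega^2). \tag{15}
$$

### E. The NLO and NNLO constants

At the first non-vanishing order in $\omega$ we may set $a=\hat a$ and drop $b$ in eq. (10). Write $\sigma=\sum\hat a^n\sigma_n(\epsilon)$, with

$$
\lambda\sigma_0=\kappa_0+\epsilon\kappa'+\dots,\qquad\sigma_1=\kappa_1+O(\epsilon).
$$

The $\kappa_0$ and $\kappa_1$ defined here are those of eq. (5). Equations (9)–(11) give

$$
\delta_1=\epsilon(\sigma_1F_0+\sigma_0F_1),\qquad \delta_2=\epsilon(\sigma_2F_0+\sigma_1F_1+\sigma_0F_2).
$$

Up to relative $O(\epsilon^2)$, the forward quantities are

$$
F_0=\frac p\lambda\Big(1+\frac{5\epsilon}3\Big),\qquad F_1=-\frac p\epsilon\Big(1+\frac\epsilon2\Big),\qquad F_2=\frac{p\lambda}{2\epsilon^2}\Big(1-\frac{2\epsilon}3\Big).
$$

The first follows from the $\Sigma$ component of eq. (8), since $P^{(1)}_{qg}\simeq\frac53p\lambda$ and $P^{(1)}_{gg}$ has no double pole. The other two follow from eqs. (A5) and (B1). Hence

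$$
\begin{aligned}
\lambda\delta_1/p&=-\kappa_0+\epsilon X_1, & X_1&=\kappa_1-\kappa'-\tfrac12\kappa_0,\\
\delta_2/p&=\frac{\kappa_0}{2\epsilon}+X_2, & X_2&=-\kappa_1+\tfrac12\kappa'-\tfrac13\kappa_0 .
\end{aligned} \tag{16}
$$

Eliminating $\kappa'$,

$$
\kappa_1=-X_1-2X_2-\tfrac76\kappa_0. \tag{17}
$$

It remains to calculate $\delta_1$ and $\delta_2$ directly. For $\delta_1=O(\omega)$, the profiles (13) and (15) suffice. Appendix A gives $\kappa_0$ as in eq. (6), and

$$
X_1=C_F\Big(\frac{149}2-30\zeta_2-24\zeta_3\Big)+C_A\Big(\frac{1987}{18}-33\zeta_2-48\zeta_3\Big). \tag{18}
$$

By eq. (12), $\Delta_2$ has no pole at $\omega=0$. Since $v=e_g+O(\omega)$, we need only $\Delta_2e_g$ at $N=1$. This is why no three-loop kernel is required. Appendix B gives

$$
X_2=C_F\Big(3\zeta_3+18\zeta_2-\frac{127}4\Big)+C_A\Big(24\zeta_3+\frac{71}2\zeta_2-\frac{3095}{36}\Big). \tag{19}
$$

Inserting eqs. (18) and (19) in eq. (17) yields $\kappa_1$ and completes the derivation.

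## IV. General comments on NNLO and higher corrections

For $D=0$ and $\rho=0$, eq. (4) reduces to the ratio of [2]. For $b=0$, $D$ becomes the anomalous dimension and we recover the conformal result [4]. What is new is the control of the running coupling. Reading $D$ as a derivative of $F_+$ absorbs it up to a term suppressed by two logarithms, and eqs. (5) and (6) give that term through NNLO. The absence of a next-to-leading logarithmic correction is in keeping with the conformal form of the NLO photon impact factor [19].

The published two-loop results test the derivation in two ways. The $1/\omega$ pole of $\Delta_2e_g$ must cancel. Its $1/\epsilon$ pole must equal $p\kappa_0/2$, with $\kappa_0$ found at one loop from eqs. (13) and (15). Both conditions hold, the second separately for $C_F$ and $C_A$. They do not test the finite terms $X_1$ and $X_2$, and we know of no independent calculation of $\kappa_1$.

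At $N=1$ the operator in eq. (4) is

$$
3\Big[1-\frac76D+\Big(\zeta_2-\frac{11}{12}\Big)D^2+\dots\Big].
$$

Because $F_1$ rises with $Q^2$, DVCS receives a sizeable negative correction relative to DIS. The remainder is much smaller. For $\alpha_s=0.2$, $\omega=0.3$ and $n_f=4$, the two terms of $\rho$ are $+0.009$ and $-0.011$. These numbers are only indicative, since $\omega$ and $\lambda a$ are not very small there.

The result concerns the $+$ mode. Close to the input scale, eq. (3) gives little suppression and the amplitude depends on the profile. We have not obtained the NNLO terms of order $\beta_0a^2\omega$, and we have not treated heavy quarks or the polarized amplitudes.

## V. Conclusions

The power law observed in [1] has a residue which, once the leading mode dominates, is fixed by inclusive scattering. Equations (1) and (4) give the real and imaginary parts of the amplitude to all orders at next-to-leading logarithmic accuracy. Equations (5) and (6) complete them at NNLO in the limit $\omega\to0$, with running coupling and without a model for the skewedness dependence.

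## Appendix

### A. One-loop amplitudes

**Quarks.** Let $S$ be minus the partonic squared energy, so that the Born term is $1/S$, and set $Q=1$. The uncrossed one-loop graphs give (cf. Sec. 4 of [8] for $Q_2=0$)

$$
\begin{aligned}
T=c\,\Big\{&-3\epsilon(1+\epsilon)S^{-1-\epsilon}-\frac{2-\epsilon+2\epsilon^2}{S}\sum_{i=1,2}Q_i^2\,\frac{Q_i^{-2\epsilon}-S^{-\epsilon}}{Q_i^2-S}\\
&+2(1-2\epsilon+2\epsilon^2)\,[X^{1-\epsilon}]_{S,Q_1^2,Q_2^2}\Big\}.
\end{aligned} \tag{A1}
$$

The last bracket is a second divided difference in $X$, and

$$
c=\frac{C_F\,e^{\epsilon\gamma_E}\,\Gamma(1+\epsilon)\,\Gamma(1-\epsilon)^2}{\epsilon^2\,\Gamma(2-2\epsilon)}.
$$

At $N=1$, the convolution with $1/(w+u)$ is the dispersion integral for $T$ at $S=u$. For DVCS, with $Q_1=1$ and $Q_2=0$, the profile $\pi_\nu$ therefore gives

$$
c\left\{\frac{\Gamma(\nu-\epsilon)\Gamma(2\nu+2)}{\Gamma(\nu+1)\Gamma(2\nu+1-\epsilon)}\Big[2-\epsilon-3\epsilon^2-\frac{\epsilon^2(3-2\epsilon)}{\nu}\Big]-\frac{2(1+\epsilon)(2\nu+1)}{\nu}\right\}.
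$$

For DIS, $S=Q_i^2=1$ gives $-2c\epsilon^2(1-\epsilon^2)$. With $R_1=6/[(1-\epsilon)(2-\epsilon)]$ we obtain, through $O(\epsilon)$,

$$
\Delta_1^q[\pi_1]=-C_F(6+18\epsilon), \tag{A2}
$$

$$
\Delta_1^q[\pi_{1-\epsilon}]=C_F\Big[9-6\zeta_2+\epsilon\Big(\frac{119}2-20\zeta_2-24\zeta_3\Big)\Big]. \tag{A3}
$$

**Gluons.** The $q\bar q$ cut of the box gives

$$
T_1f^g=-\frac{\cal N}{\epsilon}\int_0^\infty dw\,w^{-\epsilon}\Big[\frac1{(1+w)^2}-\frac{\epsilon}{w(1+w)}\Big]f^g(w), \tag{A4}
$$

$$
T_1^Fe_g=-\frac{\cal N}\epsilon\,\frac{\Gamma(2-\epsilon)\Gamma(N+\epsilon)}{\Gamma(N+3)}\,(N^2+N+2-2\epsilon), \tag{A5}
$$

with the common factor ${\cal N}=2n_f(1+2\epsilon+\dots)$. Put $\tilde\Gamma=\Gamma(1-\epsilon)\Gamma(1+\epsilon)$. Through $O(\omega)$, both $T_1e_g$ and $R_1T_1^Fe_g$ equal

$$
-\frac{2{\cal N}\tilde\Gamma}{\epsilon}\Big\{1+\omega\Big[\psi(1+\epsilon)-\psi(1-\epsilon)-\frac1{1-\epsilon}+\frac1{4-2\epsilon}+\frac56\Big]\Big\},
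$$

where $\psi$ is the digamma function. Thus $\Delta_1e_g=O(\omega^2)$.

Integrating eq. (A4) against $\ln(w+u)$ then gives

$$
\Delta_1v^g=\frac{\omega{\cal N}\tilde\Gamma}{\epsilon}\int_0^1du\,(\pi_g-\pi_1)\,(k_0+\epsilon k_1+\dots),
$$

$$
k_0=\Big(2-\frac1{\bar u}\Big)\ln u,\qquad k_1=\Big(\frac1{2\bar u}-1\Big)\ln^2u-2\,{\rm Li}_2(\bar u).
$$

The averages $K_i(\nu)=\langle k_i\rangle_\nu$ are derivatives of beta functions, because $2\langle{\rm Li}_2(\bar u)\rangle=\zeta_2-\langle\ln u\ln\bar u\rangle$. We find

$$
K_0(1)-K_0(0)=\tfrac{11}6-\zeta_2,\qquad K_0'(1)=\zeta_2-\tfrac{14}9,
$$

$$
K_0''(1)=\tfrac{281}{27}-2\zeta_2-6\zeta_3,\qquad K_1'(1)=\tfrac32\zeta_2+5\zeta_3-\tfrac{33}4 .
$$

Since $\pi_g=\pi_{1-\epsilon}+\epsilon^2(\pi_1-\pi_0)+O(\epsilon^3)$, the quark and gluon terms add up to

$$
\frac{\lambda\delta_1}p=\Big(1+\frac{5\epsilon}3\Big)\Delta_1^q[\pi_{1-\epsilon}]
+6C_A(1+2\epsilon)\Big[\frac{14}9-\zeta_2+\epsilon\Big(\frac{1651}{108}-\frac72\zeta_2-8\zeta_3\Big)\Big].
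$$

Expanding in $\epsilon$ gives $\kappa_0$ and eq. (18).

### B. Two-loop amplitudes

Write ${\cal C}=\sum a^n{\cal C}_n$. Solving $Df=Pf$ to second order in $\hat a$ gives

$$
T_2=-\frac1\epsilon T_1(P_0-\beta_0)-\frac1{2\epsilon^2}{\cal C}_0P_0(P_0-\beta_0)-\frac1{2\epsilon}{\cal C}_0P_1+{\cal C}_2, \tag{B1}
$$

and likewise for DIS. Expand $R_n/R_0=1+\alpha_n\epsilon+\mu_n\epsilon^2+\dots$, where $R_0=3$ at $N=1$. From eq. (2), through $O(\omega)$,

$$
\begin{aligned}
\alpha_1&=\tfrac32+\big(\zeta_2-\tfrac54\big)\omega, & \mu_1&=\tfrac74+\big(\tfrac32\zeta_2+\zeta_3-3\big)\omega,\\
\alpha_2&=\tfrac83+\big(3\zeta_2-\tfrac{40}9\big)\omega, & \mu_2&=\tfrac43+2\zeta_2+\big(8\zeta_2-7\zeta_3-\tfrac{32}9\big)\omega .
\end{aligned}
$$

Using eq. (A2) and $\Delta_1e_g=O(\omega^2)$, and dropping $O(\epsilon)$ and $O(\omega)$,

$$
\begin{aligned}
\frac{\Delta_2e_g}{R_0}={}&\frac1\epsilon\Big[\Big(\alpha_1-\frac{\alpha_2}2\Big)Y-\frac{U-P^{(1)}_{qg}}2+2C_Fp\Big]\\
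&+\Big(\mu_1-\frac{\mu_2}2\Big)Y+(\alpha_2-\alpha_1)W+\frac{\alpha_2}2P^{(1)}_{qg}+c^{(2)}_g-C^{(2)}_g+6C_Fp .
\end{aligned} \tag{B2}
$$

Here $C^{(n)}=C_2^{(n)}-C_L^{(n)}$ are the coefficient functions of the structure function $F_1$. The forward quantities follow by integrating the results of [20]:

$$
Y=P^{(0)}_{qg}\big(P^{(0)}_{qq}+P^{(0)}_{gg}-\beta_0\big)=p\lambda\Big(1-\frac{35}{12}\omega\Big),
$$

$$
W=C_g^{(1)}\big(P^{(0)}_{gg}-\beta_0\big)+C_q^{(1)}P^{(0)}_{qg}=-\Big[\frac12+\Big(\zeta_2+\frac38\Big)\omega\Big]Y-2C_Fp,
$$

$$
P^{(1)}_{qg}/p=C_A\Big(\frac{20}{3\omega}+4\zeta_2-\frac{67}3\Big)+3C_F,
$$

$$
C^{(2)}_{2,g}/n_f=C_A\Big[\Big(\frac{344}{27}-\frac{16}3\zeta_2\Big)\frac1\omega+8\zeta_3+\frac43\zeta_2-\frac{4439}{81}\Big]+C_F\,\frac{16\zeta_3-11}3,
$$

$$
C^{(2)}_{L,g}/n_f=C_A\Big(\frac89-\frac{16}{9\omega}\Big)-\frac{16}3C_F .
$$

The quantity $c_g^{(2)}={\cal C}_2e_g/R_0$ is $4n_f/(N+2)$ times the two-loop Gegenbauer moment of [10], with the charge factor removed. The quantity $U={\cal C}_0P_1e_g/R_0$ is the coefficient of $\ln(Q^2/\mu^2)$ in the same expression, minus ${\cal C}_1(P_0-\beta_0)e_g/R_0$.

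Continued from even $N$ to $N=1$, the harmonic sums are $S_{-2}=1-\zeta_2$, $S_{-3}=1-\frac32\zeta_3$ and $S_{-2,1}=1-\frac54\zeta_3$. This gives

$$
\begin{aligned}
c^{(2)}_g/p&=C_A\Big(\frac92\zeta_2-4\zeta_3-\frac{79}4\Big)+C_F\,(5\zeta_3+6\zeta_2-17),\\
U/p&=C_A\Big(\frac8\omega-2\zeta_2-\frac{46}3\Big)+C_F\,(10-2\zeta_2).
\end{aligned} \tag{B3}
$$

With these values the poles in $\omega$ cancel in eq. (B2). The $1/\epsilon$ term agrees with eq. (16), and the finite term gives eq. (19).

Two points of transcription affect eq. (B3). In eqs. (62) and (63) of [10], with $H=1/[N(N+1)]$, we read four terms as

$$
16HS_1S_{-2},\qquad -\tfrac{10}3(2H+1)S_1^3,\qquad -H(21+16H)S_{-2},\qquad -\tfrac23(1+2H)S_1^3 .
$$

We confirmed the resulting $c_g^{(2)}$ from the momentum-fraction functions ${\rm C}_g(z)$ of [9], using

$$
\frac{c_g^{(2)}}{p}=\frac14\int_{{\rm Re}\,z=1/2}\frac{dz}{2\pi i}\,\frac{{\rm C}_g(z)}{z^2\bar z^2}.
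$$

In those functions we completed the product $H_{0,0}H_{1,1}$ to $H_{0,0,0}H_1+H_{0,0}H_{1,1}+H_0H_{1,1,1}$, which restores their symmetry under $z\leftrightarrow\bar z$.

## References

[1] A. Freund and M. McDermott, Phys. Rev. D 65, 074008 (2002), hep-ph/0106319.

[2] A. G. Shuvaev, K. Golec-Biernat, A. D. Martin and M. G. Ryskin, hep-ph/9902410; I. V. Musatov and A. V. Radyushkin, hep-ph/9905376.

[3] M. Diehl and W. Kugler, arXiv:0711.2184; K. Kumerički and D. Müller, arXiv:0904.0458; H. Dutrieux, M. Winn and V. Bertone, arXiv:2302.07861.

[4] D. Müller, hep-ph/9704406; A. V. Belitsky and D. Müller, hep-ph/9709379.

[5] K. Kumerički, D. Müller and K. Passek-Kumerički, hep-ph/0703179.

[6] I. Balitsky and E. Kuchina, hep-ph/0002195.

[7] Y. V. Kovchegov, M. G. Santiago and H. Sun, arXiv:2604.24629; S. Bhattacharya, C.-Q. He, Z.-B. Kang, D. Padilla and J. Penttala, arXiv:2605.14092.

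[8] V. M. Braun, A. N. Manashov, S. Moch and J. Schoenleber, arXiv:2007.06348.

[9] V. M. Braun, Y. Ji and J. Schoenleber, arXiv:2207.06818.

[10] V. M. Braun, P. Gotzler and A. N. Manashov, arXiv:2512.14295.

[11] L.-B. Chen, Y. Ji and B.-X. Shi, arXiv:2612.29866.

[12] V. M. Braun, A. N. Manashov, S. Moch and M. Strohmaier, arXiv:1703.09532; L.-B. Chen, Y. Ji, B.-X. Shi and Y.-M. Wang, arXiv:2611.38840.

[13] V. M. Braun, K. G. Chetyrkin and A. N. Manashov, arXiv:2205.08228.

[14] S. Catani and F. Hautmann, hep-ph/9405388; M. Ciafaloni, D. Colferai, G. P. Salam and A. M. Staśto, hep-ph/0601200.

[15] M. Diehl and D. Yu. Ivanov, arXiv:0707.0351.

[16] J. C. Collins and A. Freund, hep-ph/9801262; X. Ji and J. Osborne, hep-ph/9801260.

[17] V. M. Braun, A. N. Manashov, S. Moch and M. Strohmaier, arXiv:1810.04993.

[18] I. Balitsky and A. Tarasov, arXiv:1505.02151.

[19] I. Balitsky and G. A. Chirilli, arXiv:1009.4729.

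[20] E. B. Zijlstra and W. L. van Neerven, Nucl. Phys. B 383, 525 (1992); A. Vogt, S. Moch and J. A. M. Vermaseren, hep-ph/0404111; J. A. M. Vermaseren, A. Vogt and S. Moch, hep-ph/0504242.
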